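\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Qpbar}{\overline{\mathbb{Q}}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\rhobar}{\bar{\rho}}
\newcommand{\rbar}{\bar{r}}
\newcommand{\hl}{\hat{\lambda}}
\newcommand{\ord}{\mathrm{ord}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\WD}{WD}
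\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\JH}{JH}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\spr}{sp}
\DeclareMathOperator{\Conv}{Conv}

\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\title{Multiplicities of ordinary and extremal Serre weights\\ for $\GL_n(K)$ at arbitrary tame level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Enns proved that the ordinary Serre weights for $\GL_n(\Qp)$ occur with equal multiplicities in the mod $p$ automorphic forms of a definite unitary group, at one particular tame level and under Taylor--Wiles hypotheses. We prove this at every tame level and over finite extensions $K$ of $\Qp$, assuming only that the Galois representation is absolutely irreducible and generic at $p$. We also prove it for all extremal weights of a generic local Galois representation, which need not be ordinary. The multiplicity spaces are isomorphic as representations of the group at the other places. The proof does not use patching.
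\end{abstract}

Let $K$ be a finite extension of $\Qp$, with ramification index $e$ and residue degree $f$. Hecke eigenspaces in mod $p$ cohomology give representations of $\GL_n(K)$ which ought to correspond to local Galois representations. Local-global compatibility predicts that the tame level contributes only an overall multiplicity to such an eigenspace. In particular, the ratio of the multiplicities of two Serre weights should be a local invariant. We prove this, with ratio $1$, for ordinary weights and for extremal weights.

Let $F/F^+$ be a CM extension with $F^+\neq\Q$ in which the places above $p$ split. Let $G$ be the unitary group of a totally definite Hermitian space of dimension $n\geq2$ over $F$. Fix a place $\p\mid p$ of $F^+$ and a place of $F$ above it, with completion $K$. Let $\rbar:G_F\to\GL_n(\F)$ be absolutely irreducible, and put $\rhobar=\rbar^\vee|_{G_K}$. Let $\Pi$ be the $\rbar$-eigenspace in the mod $p$ automorphic forms on $G$ of infinite level at a finite set of places $\Sigma$ (Section~\ref{ss:aut}). It is a representation of $\GL_n(K)\times G^\p$, where $G^\p$ is the product of the local groups at the places of $\Sigma\setminus\{\p\}$. The eigenspaces of finite tame level are obtained from it by taking invariants.

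Suppose first that $p$ splits completely and that $\rbar$ is ordinary and generic at $p$. Breuil and Herzig \cite[Theorem 4.4.7]{BH} embedded the indecomposable summands of their representation $\Pi(\rbar|_{G_K})^{\ord}$ in the eigenspace, with unknown multiplicities $d_\sigma$ indexed by the ordinary Serre weights. Enns \cite[Theorems 3.1.3 and 3.3.3]{En} showed that the $d_\sigma$ are equal. He assumes that $\rbar$ is unramified outside $p$, that it satisfies the Taylor--Wiles hypotheses, and that the level is hyperspecial except at one auxiliary place. His proof shows that a patched module is free, and for this the local deformation rings away from $p$ have to be smooth.

Our main result removes these assumptions, the condition $K=\Qp$, and ordinarity. It concerns the \emph{extremal weights} introduced by Le, Le Hung, Levin and Morra \cite{LLHLM}; see Definition~\ref{def:extremal}. A generic semisimple $\rhobar$ has $(n!)^f$ of them, and for $e=1$ these are the obvious weights of \cite{GHS}. Genericity is defined in Definition~\ref{def:generic}.

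\begin{thmA}
Suppose that $\rhobar$ is $\big((2e+2)(n-1)-1\big)$-generic. Then the representations $\Hom_{\GL_n(\cO_K)}(\sigma^\vee,\Pi)$ of $G^\p$, for $\sigma$ an extremal weight of $\rhobar$, are all isomorphic.
\end{thmA}

For ordinary weights the genericity that we need does not grow with $n$.

\begin{thmB}
Suppose that $\rhobar$ is upper triangular and $(2e+1)$-generic. Then the representations $\Hom_{\GL_n(\cO_K)}(\sigma^\vee,\Pi)^{\ord}$ of $G^\p$, for $\sigma$ the weight attached to a $G_K$-stable full flag of $\rbar$, are all isomorphic.
\end{thmB}

When $K=\Qp$, the hypothesis of Theorem B says that no ratio of two diagonal characters is $1$, $\omega^{\pm1}$ or $\omega^{\pm2}$ on inertia. This is exactly the genericity assumed in \cite{En}. Hence the equality of the $d_\sigma$ holds at every tame level (Corollary~\ref{cor:BH}).

Both theorems imply that if one of the weights is modular at some tame level, then all of them are modular at that level. Under Taylor--Wiles hypotheses, the modularity of these weights was proved in \cite{GG} in the ordinary case, in \cite{LLHL} for obvious weights, and in \cite{LLHLM} for extremal weights. The prototype is the companion form theorem of Gross \cite{Gr}.

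The method is to join two extremal weights by a chain in which consecutive weights $\sigma,\sigma'$ are the only constituents of some tame type that can be modular. The use of such chains is due to \cite{LLHLM}. Let $M$ be the $p$-torsion free module of forms of that type. From minors of Frobenius on a Breuil--Kisin module we obtain elements $\delta,\delta'$ of the Hecke algebra whose product is $p$ times a unit. By comparing with the neighbouring types, we show that $\delta'$ kills the forms of weight $\sigma$ and $\delta$ kills those of weight $\sigma'$. This forces the two spaces of forms to be $M/\delta'M$ and $M/\delta M$, and these have the same socle.

The equation $\delta\delta'=p$ is familiar from the deformation rings computed in \cite{Sa,EGS,LLHMPQ}. The last step is modelled on Breuil's lattice conjecture \cite{Br}. Emerton, Gee and Savitt \cite{EGS} proved that conjecture by patching, for $n=2$ and $K$ unramified, and their result also allows non-minimal tame level. Here the annihilation statement is proved at finite level, and this is why no patching is needed.

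We do not prove that $\Pi\neq0$ forces the common multiplicity space to be nonzero, and we do not determine the multiplicities of all Serre weights. Genericity also requires $p$ to be large compared with $e$ and $n$.

Section~\ref{sec:BK} constructs the elements $\delta$. Section~\ref{sec:weights} treats Serre weights and automorphic forms. The theorems are proved in Section~\ref{sec:comparison}.

\subsection{Notation and conventions}

Let $\varpi$ be a uniformizer of $K$, let $k$ be the residue field, and put $q=p^f$. The coefficient field $\F$ is a sufficiently large finite field, and $\cO=W(\F)$. It will be important that $p$ is a uniformizer of $\cO$. Put $\cJ=\Z/f\Z$, and label the embeddings $\iota_j:k\to\F$ so that $\iota_j^p=\iota_{j-1}$. The map $\Art_K$ sends uniformizers to geometric Frobenius elements. The cyclotomic character $\epsilon$ has Hodge--Tate weight $-1$ and reduction $\omega$. We put
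\[
\eta=(n-1,\dots,1,0),\qquad H=e(n-1),\qquad N=2H+2n-3.
\]

Let $W=S_n$, with longest element $w_0$. The group $\tW=\Z^n\rtimes W$ acts on $\R^n$ by $(t_\mu w)(z)_a=\mu_a+z_{w^{-1}a}$, and we put $\varphi(t_\mu w)=t_{p\mu}w$. For $z\in\R^n$ and $I\subset\{1,\dots,n\}$ we write
\begin{gather*}
z_I=\sum_{a\in I}z_a,\qquad \deg z=\sum_{a=1}^n z_a,\\
\spr(z)=\max_{a,b}(z_a-z_b),\qquad \gap(z)=\min_{a\neq b}\operatorname{dist}(z_a-z_b,\Z).
\end{gather*}
The \emph{depth} of $\mu\in\Z^n$ is the integer $p\gap(\mu/p)$.

An \emph{alcove} is a connected component of $\{z:\gap(z)>0\}$. It is \emph{restricted} if $0<z_a-z_{a+1}<1$ on it for all $a$. The group $W_{\mathrm{aff}}=\{t_\mu w:\deg\mu=0\}$ permutes the alcoves simply transitively, and a point of an alcove has trivial stabilizer in $\tW$. We often use that if $\spr(z-z')<\gap(z)$, then $z'$ lies in the alcove of $z$ and $\gap(z')\geq\gap(z)-\spr(z-z')$.

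\section{Tame types and Breuil--Kisin modules}\label{sec:BK}

\subsection{Tame types}

A \emph{type} is an $n$-dimensional representation of $I_K$ that is a sum of tame characters and extends to $G_K$. We identify tame mod $p$ characters with their Teichm\"uller lifts. For $t\in\Z_{(p)}$, let $\omega_j^{[t]}$ be the character $g\mapsto g(\varpi^t)/\varpi^t\in\bar k^\times$, composed with an extension of $\iota_j$ to $\bar k$. Thus $\omega_j=\omega_j^{[1/(q-1)]}$ is a fundamental character, and $\omega|_{I_K}=\prod_j\omega_j^e=\omega_0^{[e/(p-1)]}$.

For $y\in\tW^\cJ$ there is a unique $x=x(y)\in(\Z_{(p)}^n)^\cJ$ such that
\begin{equation}\label{eq:fixed}
p\,x_{j-1}=y_j(x_j)\qquad(j\in\cJ).
\end{equation}
The type $\tau(y)=\bigoplus_a\omega_j^{[x_{j,a}]}$ does not depend on $j$, and we call $y$ a \emph{presentation} of it. For $y=t_\mu s$ this is the type denoted $\tau(s,\mu)$ in \cite{He09,GHS}, up to the indexing of $s$. For example, $\tau(t_\mu)=\bigoplus_a\prod_j\omega_j^{\mu_{j,a}}$. Every type has a presentation.

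Put $\gap(\tau)=\min_j\gap(x_j)$. We call $\tau$ \emph{regular} if $\gap(\tau)>0$, that is, if its characters are distinct. The presentations of a regular type $\tau(y)$ are
\begin{equation}\label{eq:change}
\big(\varphi(g_{j-1})\,y_j\,g_j^{-1}\big)_j,\qquad g\in\tW^\cJ,
\end{equation}
and the corresponding points are $(g_jx_j)_j$.

\begin{definition}\label{def:generic}
A type $\tau$ is \emph{$M$-generic} if $\gap(\tau)\geq M/(p-1)$. A representation $\rhobar:G_K\to\GL_n(\F)$ is \emph{$M$-generic} if $\rhobar^{\mathrm{ss}}|_{I_K}$ is.
\end{definition}

Except in Sections \ref{ss:aut}, \ref{ss:ordaut} and \ref{ss:appl}, \emph{we fix an $N$-generic $\rhobar$}. Its existence implies $nN\leq p-1$. Fix a presentation $\bar y$ of $\rhobar^{\mathrm{ss}}|_{I_K}$, put $\bar x=x(\bar y)$, and let $\fA_j$ be the alcove containing $\bar x_j$. We call $y$ \emph{normalized} if
\[
x(y)_j\in\fA_j\quad\text{and}\quad 0\leq\deg\bar x_j-\deg x(y)_j<1\qquad\text{for all }j.
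\]
By (\ref{eq:change}), every regular type has exactly one normalized presentation.

\subsection{Breuil--Kisin modules in characteristic $p$}

Put $d=q^{n!}-1$, let $K'/K$ be unramified of degree $n!$, and put $L=K'(\varpi^{1/d})$. All types are trivial on $I_L$. Let $v$ be a variable and $u=v^{1/d}$. We write $\val$ for the lowest exponent of $v$ occurring in a Laurent series, or in a matrix of Laurent series. Let $E_j(v)\in\cO[v]$ be obtained through $\iota_j$ from the Eisenstein polynomial of $\varpi$. Then $E_j\equiv v^e\bmod p$ and $E_j(0)\in p\cO^\times$.

Let $B$ be a local $\cO$-algebra of finite cardinality, and let $\rho:G_K\to\GL_n(B)$ be continuous. Let $D=\bigoplus_jD_j$ be the \'etale $\varphi$-module attached covariantly to the restriction of $\rho^\vee$ to $K(\varpi^{1/p^\infty})$. Each $D_j$ is free over $B((v))$, and $\varphi:D_{j-1}\to D_j$ is semilinear for $v\mapsto v^p$. In rank one, the module with $\varphi(\varepsilon_{j-1})=v^{\mu_j}\varepsilon_j$ corresponds to a character equal to $\prod_j\omega_j^{\mu_j}$ on inertia.

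\begin{definition}
Let $x=x(y)$. A \emph{Breuil--Kisin module of type $\tau(y)$} for $\rho$ is a collection of $B[[u]]$-lattices $\fM_j\subset D_j\otimes_{B((v))}B((u))$ with the following properties.
\begin{itemize}
\item There is a basis $(\varepsilon_{j,a})_a$ of $D_j$ such that $(v^{-x_{j,a}}\varepsilon_{j,a})_a$ is a basis of $\fM_j$.
\item If $A_j$ is the matrix of $\varphi$ in these bases of $\fM_{j-1}$ and $\fM_j$, then $A_j$ and $E_j^{n-1}A_j^{-1}$ have entries in $B[[u]]$.
\end{itemize}
For a regular type we always take $y$ normalized, and we call such a basis $\varepsilon$ \emph{adapted}.
\end{definition}

This is the usual notion of a Breuil--Kisin module over $L$ of height at most $n-1$, with descent data to $K$ such that inertia acts on $\fM/u$ by $\tau(y)^\vee$; see \cite{CL}. We have taken invariants under $\Gal(K'/K)$ and chosen an eigenbasis for $\Gal(L/K')$. Write $\varphi(\varepsilon_{j-1,b})=\sum_aC_{j,ab}\varepsilon_{j,a}$. Then (\ref{eq:fixed}) gives
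\begin{equation}\label{eq:AC}
A_{j,ab}=v^{x_{j,a}-y_j(x_j)_b}\,C_{j,ab}.
\end{equation}

The next three lemmas are forms of the rigidity of Breuil--Kisin modules of generic type that is used in \cite{LLHL,LLHLM}. We give proofs, since we need the constants.

\begin{lemma}\label{lem:close}
Suppose that $\rhobar$ has a Breuil--Kisin module of type $\tau$ over a finite extension of $\F$. Then $\tau$ is $(N-H)$-generic, and its normalized presentation $y$ satisfies
\[
0\leq\bar x_{j,a}-x(y)_{j,a}\leq H/(p-1)\qquad\text{for all }j,a.
\]
\end{lemma}

\begin{proof}
On $G_{K'}$ the representation $\rhobar$ is a successive extension of characters. Over $K'$, intersect the Breuil--Kisin module with the resulting filtration of the \'etale $\varphi$-module. The graded pieces have rank one and height at most $n-1$, and their types add up to $\tau$.

Consider such a piece, with bases $v^{-\xi_j}\varepsilon_j$ and with $\varphi(\varepsilon_{j-1})$ a unit multiple of $v^{\mu_j}\varepsilon_j$. Here $j$ indexes the embeddings for $K'$. Its type is $\omega_j^{[\xi_j]}$. Its Galois character is $\omega_j^{[\bar\xi_j]}$ on inertia, where $p\bar\xi_{j-1}-\bar\xi_j=\mu_j$. The height condition says that $t_j=\bar\xi_j-\xi_j$ satisfies $0\leq pt_{j-1}-t_j\leq H$. Hence $0\leq t_j\leq H/(p-1)$.

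It follows that $\tau$ has a presentation satisfying the displayed inequalities. These imply that $\tau$ is $(N-H)$-generic. They also imply that the presentation is normalized, because $H<N$ and $nH<p-1$.
\end{proof}

\begin{lemma}\label{lem:common}
Let $B$ be a finite local $\F$-algebra, and let $\rho$ be a lift to $B$ of $\rhobar$ (with scalars extended to the residue field of $B$). Let $\fM$ and $\fM'$ be Breuil--Kisin modules for $\rho$, possibly of different types. Then every basis adapted to $\fM$ is adapted to $\fM'$. In particular, $\rho$ has at most one Breuil--Kisin module of each type.
\end{lemma}

\begin{proof}
Choose adapted bases $\varepsilon$ and $\varepsilon'$, and write $\varepsilon_{j,b}=\sum_ag_{j,ab}\varepsilon'_{j,a}$. The matrix expressing the basis of $\fM_j$ in terms of that of $\fM'_j$ is $G_j=(v^{x'_{j,a}-x_{j,b}}g_{j,ab})$. It satisfies $\varphi(G_{j-1})=(A'_j)^{-1}G_jA_j$. So $m=\min_j\val(G_j)$ satisfies $pm\geq m-H$, that is, $m\geq-H/(p-1)$. Together with Lemma~\ref{lem:close}, this gives
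\[
\val(g_{j,ab})\geq\bar x_{j,b}-\bar x_{j,a}-2H/(p-1).
\]
The left side is an integer or $\infty$, and $2H<N$. Therefore $\val(g_{j,ab})\geq z_b-z_a$ for $z=\bar x_j$, and hence for all $z\in\fA_j$. By symmetry the same holds for $g_j^{-1}$. Taking $z=x'_j$, we see that the vectors $v^{-x'_{j,b}}\varepsilon_{j,b}$ form a basis of $\fM'_j$.
\end{proof}

Given an adapted basis, put $\varepsilon_{j,J}=\bigwedge_{a\in J}\varepsilon_{j,a}$. For $z\in\fA_j$ and $I\subset\{1,\dots,n\}$, define
\[
\nu_z\Big(\sum_Jh_J\varepsilon_{j,J}\Big)=\min_J\big(\val(h_J)+z_J\big),\qquad
\Phi_{j,I}=E_j^{-\binom{|I|}{2}}\bigwedge_{b\in I}\varphi(\varepsilon_{j-1,b}).
\]

\begin{lemma}\label{lem:c}
Suppose that $\rhobar$ has a Breuil--Kisin module of some type. Then the function $c_{j,I}(z)=\nu_z(\Phi_{j,I})$ on $\fA_j$ depends neither on that module nor on the adapted basis.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:common}, it is enough to compare two bases adapted to the same module $\fM$, of type $\tau$. They give matrices related by $A'_j=G_j^{-1}A_j\varphi(G_{j-1})$. Here $G_j\in\GL_n(\F[[u]])$ has $(a,b)$ entry in $v^{x_{j,a}-x_{j,b}}\F((v))$. Thus $\varphi(G_{j-1})=(1+X)t$, where $t$ is constant and diagonal and $\val(X)\geq p\gap(\tau)>H$. Since $\val(A_jXA_j^{-1})>0$, we get $A'_j\in\GL_n(\F[[u]])A_jt$.

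By (\ref{eq:AC}), $C'_j=hC_jt$ for some $h\in\GL_n(\F((v)))$ such that the $(a,b)$ entries of $h^{\pm1}$ have valuation at least $x_{j,b}-x_{j,a}$. They then have valuation at least $z_b-z_a$ for all $z\in\fA_j$. So the exterior powers of $h$ preserve every $\nu_z$.
\end{proof}

We say that a normalized $y$ is \emph{tight at $(j,I)$} if $y_j(z)_I=c_{j,I}(z)$ for all $z\in\fA_j$.

\subsection{Minors of Frobenius}

Let $\cO'$ be the ring of integers of a finite extension of $\cO[1/p]$. We say that $\rho:G_K\to\GL_n(\cO')$ \emph{has type $\tau$} if $\rho^\vee$ is potentially crystalline with Hodge--Tate weights $0,1,\dots,n-1$ at every embedding, and $\WD(\rho)|_{I_K}\cong\tau$. We use two results of Kisin.
\begin{enumerate}[label=K\arabic*]
\item Such a $\rho$ has a Breuil--Kisin module $\fM$ of type $\tau$ over $\cO'$. We have $(\fM/u)[1/p]\otimes_{W(k)}W(k_L)\cong D_{\mathrm{cris}}(\rho^\vee|_{G_L})$, compatibly with Frobenius and inertia, where $k_L$ is the residue field of $L$. At each root of $E_j(u^d)$, the elementary divisors of $A_j$ vanish to orders $0,1,\dots,n-1$. See \cite{Ki06}, and \cite[\S5]{CL} for the descent data.
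\item For a representation over a complete local noetherian ring $R$ with finite residue field, the projective Breuil--Kisin lattices of bounded height in its \'etale $\varphi$-module are parametrized by a projective $R$-scheme \cite[Proposition 1.3 and Corollary 1.5.1]{Ki08}.
\end{enumerate}
Over a complete ring, a Breuil--Kisin module means a compatible system over the finite quotients.

Let $R\neq0$ be a complete local noetherian $\cO$-algebra with residue field $\F$, equipped with a lift $\rho$ of $\rhobar$. We say that $R$ \emph{has type $\tau$} if the homomorphisms $R\to\cO'$ at which $\rho$ has type $\tau$ are jointly injective. Such an $R$ is $p$-torsion free.

\begin{proposition}\label{prop:delta}
Suppose that $R$ has type $\tau$. Then $\tau$ is $(N-H)$-generic, and $\rho$ has a Breuil--Kisin module of type $\tau$ over $R$. Let $y=t_\mu s$ be the normalized presentation of $\tau$, and fix any adapted basis over $R$.
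\begin{enumerate}
\item The coordinates of $\Phi_{j,I}$ lie in $R[[v]][1/v]$, and $\nu_z(\Phi_{j,I})\geq y_j(z)_I$ for all $z\in\fA_j$. In particular $y_j(z)_I\leq c_{j,I}(z)$.
\item Let $\delta_{j,I}\in R$ be the coefficient of $v^{(\mu_j)_I}\varepsilon_{j,s_j^{-1}I}$ in $\Phi_{j,I}$. Then $\delta_{j,I}$ is a unit if and only if $y$ is tight at $(j,I)$.
\item If $|I|=|I'|=|I\cap I'|+1$, then
\[
\delta_{j,I}\,\delta_{j,I'}=\pm E_j(0)\,\delta_{j,I\cap I'}\,\delta_{j,I\cup I'}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Genericity follows from K1 and Lemma~\ref{lem:close}. Apply K2 over $L$. The lattices that are stable under $\Gal(L/K)$ and have type $\tau$ form a closed subscheme $X$. By Lemma~\ref{lem:common}, the closed fibre of $X$ has at most one point with values in any finite local $\F$-algebra. Hence the proper map $X\to\operatorname{Spec}R$ is a closed immersion. By K1, a jointly injective family of points of $R$ factors through $X$. So $X=\operatorname{Spec}R$, which gives the Breuil--Kisin module.

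We now drop the index $j$. By (\ref{eq:AC}), the inequality
\begin{equation}\label{eq:entry}
\val(C_{ab})+z_a\geq y(z)_b=\mu_b+z_{s^{-1}b}
\end{equation}
holds for $z=x$, and therefore for all $z\in\fA$. It is strict if $a\neq s^{-1}b$. So the minors of $C$ satisfy $\val(C_{J,I})+z_J\geq y(z)_I$.

By K1, the minors of $A$ of size $m$ are divisible by $E^{\binom m2}$ at every point of type $\tau$. Weierstrass division and joint injectivity show that they are divisible over $R$. Dividing by a power of $E$ does not change $\val$, because $E(0)$ is not a zero divisor in $R$. This proves the first assertion of (1). The second follows by reduction to $\F$.

If $\delta_I$ is a unit, then $c_I(z)\leq y(z)_I$, so $y$ is tight. Conversely, suppose that $y$ is tight, and fix $z^0\in\fA$. Then some monomial $v^m\varepsilon_J$ with $m+z^0_J=y(z^0)_I$ occurs in $\Phi_I$ with a unit coefficient. The affine function $m+z_J-y(z)_I$ is nonnegative on the open set $\fA$ and vanishes at $z^0$, so it is identically zero. Thus $m=\mu_I$ and $J=s^{-1}I$. This proves (2).

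Let $\alpha_b$ be the coefficient of $v^{\mu_b}$ in $C_{s^{-1}b,b}$. By the strictness in (\ref{eq:entry}), only one term of the determinant $C_{s^{-1}I,I}$ contributes to the coefficient of $v^{\mu_I}$. Hence
\[
E(0)^{\binom{|I|}2}\delta_I=\pm\prod_{b\in I}\alpha_b.
\]
Now (3) follows from $\binom{m-1}2+\binom{m+1}2=2\binom m2+1$.
\end{proof}

The following lemma is our substitute for the Cohen--Macaulay property of patched modules.

\begin{lemma}\label{lem:vanish}
Let $R$ and $R'$ be quotients of a ring carrying a lift of $\rhobar$. Suppose that they have types $\tau(y)$ and $\tau(y')$, with $y$ and $y'$ normalized. If $y'_j(z)_I>y_j(z)_I$ for some $z\in\fA_j$, then $\delta_{j,I}\in R$ maps to zero in every common quotient of $R/p$ and $R'/p$.
\end{lemma}

\begin{proof}
It is enough to treat a finite common quotient $B$. Reduce the chosen adapted basis from $R$ to $B$. By Lemma~\ref{lem:common}, the result is also adapted to the reduction of the Breuil--Kisin module over $R'$. It therefore lifts to an adapted basis over $R'$. With these choices, the vectors $\Phi_{j,I}$ over $R$ and over $R'$ have the same image over $B$. By Proposition~\ref{prop:delta}(1) for $R'$, this image has $\nu_z\geq y'_j(z)_I>y_j(z)_I$. So the monomial defining $\delta_{j,I}$ does not occur in it.
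\end{proof}

\section{Serre weights and automorphic forms}\label{sec:weights}

\subsection{Representations of $\GL_n(k)$}

A \emph{Serre weight} is an irreducible $\F$-representation of $\GL_n(k)$. It has the form $F(\lambda)=\bigotimes_jL(\lambda_j)\circ\iota_j$, where $L(\lambda_j)$ is the irreducible algebraic representation of $p$-restricted highest weight $\lambda_j$. The tuple $\lambda$ is unique up to adding $(p\xi_{j-1}-\xi_j)_j$ with all $\xi_j\in\Z(1,\dots,1)$. Put
\[
\hl_j=w_0\big(\lambda_j-(p-1)\eta\big).
\]
The map $\lambda_j\mapsto\hl_j$ permutes the $p$-restricted dominant weights, and $\hl_j$ has the same depth as $\lambda_j+\eta$. We call $F(\lambda)$ \emph{deep} if all these depths are at least $2n-2$. The \emph{outer types} of $F(\lambda)$ are the types $\tau(t_{\hl}s)$ with $s\in W^\cJ$.

A regular type $\tau=\tau(t_\mu s)$ determines an irreducible Deligne--Lusztig representation $\sigma(\tau)=\pm R_{T_s}(\mu)$ of $\GL_n(k)$, which is defined over $\cO[1/p]$. Here $T_s$ is the maximal torus whose characters are the tuples $\mu\in(\Z^n)^\cJ$ modulo the tuples $(p\xi_{j-1}-s_j\xi_j)_j$. We write $\JH(\tau)$ for the set of constituents of $\sigma(\tau)$ modulo $p$.

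The next proposition is part of Jantzen's generic decomposition pattern \cite{Ja81}; see also \cite{He09,LLHL}. We recall how it is derived, in order to check the depth.

\begin{proposition}\label{prop:jantzen}
\begin{enumerate}
\item Suppose that $\tau$ is regular and $F(\lambda)\in\JH(\tau)$. Then $\tau$ has a presentation $t_\mu s$ with $\mu_j/p\in W_{\mathrm{aff}}(\hl_j/p)$ and $\mu_j\in\Conv(W\hl_j)$ for all $j$.
\item Suppose that $F(\lambda)$ is deep. Then each of its outer types $\tau$ is regular, and $F(\lambda)$ occurs exactly once in the reduction of $\sigma(\tau)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $p\geq2n-2$, the injective hull $Q(\lambda_j)$ of $L(\lambda_j)$ for the first Frobenius kernel extends to $\GL_n$ \cite[II.11.11]{Ja03}. By reciprocity and linkage for baby Verma modules \cite[II.11.4 and II.9.15]{Ja03}, its character is
\[
\operatorname{ch}L((p-1)\eta)\cdot\sum_\mu a_j(\mu)e^\mu.
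\]
Here $a_j\geq0$ is $W$-invariant, $a_j(\hl_j)=1$, and $a_j$ is supported on the weights satisfying the two conditions in (1).

The $\F[\GL_n(k)]$-module $Q=\bigotimes_jQ(\lambda_j)\circ\iota_j$ is projective and contains $F(\lambda)$. The product of $\sigma(\tau)$ with the Steinberg character is induced from the corresponding character $\vartheta$ of $T_s$ \cite[Proposition 7.3]{DL}. Therefore the multiplicity of $F(\lambda)$ in the reduction of $\sigma(\tau)$ is at most
\begin{equation}\label{eq:mult}
\langle Q,\sigma(\tau)\rangle=\sum_{\mu|_{T_s}=\vartheta}\ \prod_ja_j(\mu_j),
\end{equation}
with equality if $Q$ is indecomposable. This gives (1).

Now let $F(\lambda)$ be deep. We first show that $Q$ is indecomposable. By the formula of Chastkofsky and Jantzen \cite{Ch,Ja81}, the projective cover of $F(\lambda')$ occurs in $Q|_{\SL_n(k)}$ with multiplicity
\[
\sum_\nu\prod_j\big[L(\lambda'_j)\otimes L(\nu_j):L(\lambda_j+p\nu_{j-1})\big],
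\]
where the $\nu_j$ run over the dominant weights of $\SL_n$. In a nonzero term we have
\[
\spr(\lambda_j)+p\spr(\nu_{j-1})\leq(p-1)(n-1)+\spr(\nu_j).
\]
As $\spr(\lambda_j)>0$, this gives $\spr(\nu_j)\leq n-2$ for all $j$. By linkage, $\lambda'_j+\eta$ then has depth at least $n$. The translation principle \cite[II.7]{Ja03} shows that the composition factors of $L(\lambda'_j)\otimes L(\nu_j)$ are the $L(\lambda'_j+\xi)$, for $\xi$ a weight of $L(\nu_j)$. These are $p$-restricted. So $\nu=0$, and $Q$ is indecomposable.

Let $x=x(t_{\hl}s)$. We have $\spr(\hl_j)<(p-1)(n-1)$, so $\spr(x_j)<n-1$ by (\ref{eq:fixed}). Hence
\begin{equation}\label{eq:samealcove}
x(t_{\hl}s)_{j}\ \text{lies in the alcove of}\ \hl_{j+1}/p.
\end{equation}
In particular the outer types are regular.

Finally, suppose that $\mu_j=\hl_j+p\xi_{j-1}-s_j\xi_j$ contributes to (\ref{eq:mult}) for $\tau(t_{\hl}s)$. Comparing degrees gives $\deg\xi_j=0$, and comparing $\spr$ gives $\spr(\xi_j)<2n-2$. So $(\hl_j-s_j\xi_j)/p$ lies both in the alcove of $\hl_j/p$ and in its $W_{\mathrm{aff}}$-orbit. Thus $\xi=0$, and (\ref{eq:mult}) equals $1$.
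\end{proof}

We restate this in terms of normalized presentations. Note that $N-H\geq3n-4$, so parts (2) and (3) below apply to the types of Lemma~\ref{lem:close}.

\begin{lemma}\label{lem:polytope}
\begin{enumerate}
\item Let $\sigma$ be deep. There are $\gamma_j\in\Z^n$ and $g_j\in\tW$, with $g_j\fA_j$ restricted, such that the normalized presentations of the outer types of $\sigma$ are
\[
y(\sigma,w)=(t_{\gamma_j}w_jg_j)_j,\qquad w\in W^\cJ.
\]
\item Let $y$ be normalized, with $\tau(y)$ $(3n-4)$-generic. For each $w\in W^\cJ$ there is a unique deep weight $\sigma=\sigma(y,w)$ with $y(\sigma,w)=y$. Distinct $w$ give distinct weights.
\item Let $y$ be as in (2), and let $\sigma\in\JH(\tau(y))$. Then $\sigma$ is deep, and there are points $z_j\in\fA_j$ such that $y_j(z_j)$ lies in the convex hull of the points $y(\sigma,w)_j(z_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\sigma=F(\lambda)$. The degree of $x(t_{\hl}s)_j$ does not depend on $s$. By (\ref{eq:samealcove}), neither does its alcove, which is restricted. So there is a single $g\in\tW^\cJ$ such that $g^{-1}$ normalizes all the presentations $t_{\hl}s$. By (\ref{eq:change}), the results have the stated form, with
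\begin{equation}\label{eq:centre}
\hl_j=\varphi(g_{j-1})(\gamma_j).
\end{equation}
Another choice of $\lambda$ changes $g_j$ and $t_{\gamma_j}$ by opposite central translations, so $y(\sigma,w)$ depends only on $\sigma$ and $w$.

(2) Given $w_j$, we can write $y_j=t_{\gamma_j}w_jg_j$ with $g_j\fA_j$ restricted, uniquely up to central translations. So (\ref{eq:centre}) gives uniqueness. For existence, define $\hl$ by (\ref{eq:centre}), and put $x=x(y)$. Then $\hl_j=p\,g_{j-1}x_{j-1}-s_jg_jx_j$ for some $s_j\in W$, and $\spr(g_jx_j)<n-1$. Hence $\hl_j/p$ lies in the restricted alcove $g_{j-1}\fA_{j-1}$, and the depth of $\hl_j$ is greater than $(3n-4)-(n-1)=2n-3$. This gives the required deep weight. For fixed $\sigma$ the $y(\sigma,w)$ are distinct, which proves the last assertion.

(3) Write $\sigma=F(\lambda)$, and let $t_\mu s$ be as in Proposition~\ref{prop:jantzen}(1). Then $x=x(t_\mu s)$ satisfies $\spr(x_j)\leq n-1$. As in (2), $\mu_{j+1}/p$ lies in the alcove of $x_j$, and $\mu_{j+1}$ has depth at least $2n-2$. So $\sigma$ is deep.

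Let $\gamma$ and $g$ be as in (1), and write $\mu_{j+1}/p=b_j(\hl_{j+1}/p)$ with $b_j\in W_{\mathrm{aff}}$. The point $x_j$ lies in $b_jg_j\fA_j$ and has the same degree as $x(t_{\hl}s)_j$. So $(bg)^{-1}$ normalizes $t_\mu s$. By (\ref{eq:change}) and (\ref{eq:centre}), $y_j=t_{\gamma_j}w_jb_jg_j$ for some $w_j\in W$. For $z_j=g_j^{-1}(\hl_{j+1}/p)$ we get
\[
y_j(z_j)=\gamma_j+w_j\mu_{j+1}/p\in\gamma_j+\Conv(Wg_jz_j).\qedhere
\]
\end{proof}

Call a pair $(j,I)$ \emph{initial for $w$} if $I=w_j\{1,\dots,m\}$ for some $0\leq m\leq n$. For $z\in\fA_j$ the coordinates of $g_j(z)$ are strictly decreasing. Hence, for fixed $\sigma$, $j$, $I$ and $z\in\fA_j$,
\begin{equation}\label{eq:max}
w\mapsto y(\sigma,w)_j(z)_I\ \text{ is maximal exactly when $(j,I)$ is initial for $w$.}
\end{equation}

\subsection{Extremal weights}

\begin{definition}\label{def:extremal}
Let $w\in W^\cJ$. Suppose that $\rhobar$ has a Breuil--Kisin module of type $\tau(y)$, where $y$ is normalized and is tight at every pair initial for $w$. We then put $\sigma_w=\sigma(y,w)$ and call it an \emph{extremal weight} of $\rhobar$.
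\end{definition}

Tightness determines every coordinate of the affine maps $y_j$, so $\sigma_w$ is unique if it exists. In \cite{LLHLM} the condition is expressed through the shape of the Breuil--Kisin module, which is required to be the translation by a permutation of $e\eta$. We use only the formulation above. For semisimple $\rhobar$ it gives the following list.

\begin{lemma}\label{lem:tame}
If $\rhobar$ is semisimple, then the weights $\sigma_w$ exist and are distinct. They are exactly the $F(\lambda)$ such that
\[
\rhobar|_{I_K}\cong\tau\big(t_{\lambda+\eta}\,s\,t_{(e-1)\eta}\big)\quad\text{for some }s\in W^\cJ.
\]
\end{lemma}

\begin{proof}
Write $\bar y=t_{\bar\mu}\bar s$. The module $D$ has a basis with $\varphi(\varepsilon_{j-1,b})\in\F^\times v^{\bar\mu_{j,b}}\varepsilon_{j,\bar s_j^{-1}b}$. Put
\begin{equation}\label{eq:tamey}
y_j=t_{-\beta_j}\bar y_j,\qquad\beta_j=e\,w_jw_0\eta\in[0,H]^n.
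\end{equation}
By (\ref{eq:fixed}), the coordinates of $\bar x-x(y)$ lie in $[0,H/(p-1)]$, so $y$ is normalized. The matrices (\ref{eq:AC}) are monomial, with exponents $\beta_{j,b}$. So $\rhobar$ has a Breuil--Kisin module of type $\tau(y)$, and $c_{j,I}(z)=\bar y_j(z)_I-e\binom{|I|}2$. Thus $y$ is tight at the pairs initial for $w$, and $\sigma_w=\sigma(y,w)$.

Write $\sigma_w=F(\lambda)$ and $y=t_\gamma wg$, and put $g'=t_\eta w_0g$. The element $t_\eta w_0$ permutes the restricted alcoves. We have
\[
\bar y_j=t_{\gamma_j}w_jw_0t_{(e-1)\eta}g'_j,\qquad\varphi(g'_{j-1})(\gamma_j)=\lambda_j+\eta.
\]
The first identity shows that $\sigma_w$ determines $w$. Applying (\ref{eq:change}) to $\bar y$ and $g'$ gives a presentation of the stated form.

Conversely, let $x'$ be the point of such a presentation. Using $\spr(\lambda_j+\eta)\leq p(n-1)$ in (\ref{eq:fixed}), we find that $\spr\big(x'_{j-1}-(\lambda_j+\eta)/p\big)\leq H/(p-1)$. This is less than $\gap(x'_{j-1})$. So $x'=g'\bar x$ with every $g'_j\fA_j$ restricted, and the preceding calculation can be reversed.
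\end{proof}

\subsection{Automorphic forms on definite unitary groups}\label{ss:aut}

Let $F$, $G$, $\p$, $K$ and $\rbar$ be as in the introduction, and identify $G(F^+_\p)$ with $\GL_n(K)$. Let $\Sigma$ be a finite set of at least two finite places of $F^+$. We require it to contain the places above $p$ and those at which $G$ or $\rbar$ ramifies. Let $U^\Sigma$ be a product of hyperspecial subgroups outside $\Sigma$. For $U=U_\Sigma U^\Sigma$, let $S(U,\cO)$ be the module of $\cO$-valued functions on $G(F^+)\backslash G(\A^\infty_{F^+})/U$.

The usual Hecke operators $T^{(i)}_{\mathfrak q}$ act on it, for the places $\mathfrak q$ of $F$ above split places outside $\Sigma$. Let $\m$ be the maximal ideal modulo which $\sum_i(-1)^i(\mathbf N\mathfrak q)^{i(i-1)/2}T^{(i)}_{\mathfrak q}X^{n-i}$ is the characteristic polynomial of geometric Frobenius on $\rbar$. Put
\[
\cS=\varinjlim_{U_\Sigma}S(U_\Sigma U^\Sigma,\cO)_\m,\qquad\Pi=(\cS/p)[\m].
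\]
Then $\Pi^{U_\Sigma}=S(U,\F)[\m]$ for every $U_\Sigma$. Enlarging $\Sigma$ loses nothing: one recovers the original space by taking invariants and Hecke eigenspaces at the added places.

We use the following standard facts.
\begin{enumerate}[label=G\arabic*]
\item Suppose that $U$ has component $\GL_n(\cO_K)$ at $\p$ and a torsion free component at another place. Let $U'$ be the kernel of $U\to\GL_n(k)$. Then $S(U',\cO)$ is free over $\cO[\GL_n(k)]$, since $\GL_n(k)$ acts freely on the double cosets.
\item The space $\cS\otimes\Qpbar$ is a direct sum of spaces of $U^\Sigma$-invariants in automorphic representations $\pi$. Each $\pi$ has a Galois representation $r_\pi$ that lifts $\rbar$ and is unramified outside $\Sigma$. Its restriction to $G_K$ is de Rham, with Hodge--Tate weights $0,\dots,n-1$ at every embedding, and
\[
\WD(r_\pi|_{G_K})^{\mathrm{ss}}\cong\rec\big(\pi_\p\otimes|\det|^{(1-n)/2}\big)^{\mathrm{ss}}.
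\]
See \cite[Theorem 7.2.1]{EGH} and \cite{Car}.
\item Since $\rbar$ is absolutely irreducible, the $r_\pi$ glue over the Hecke algebras, as in \cite[Proposition 3.4.4]{CHT}. Let $R$ be the universal ring for deformations of $\rbar$ unramified outside $\Sigma$, with universal deformation $r$. Then $R$ surjects onto the localized Hecke algebra at each level, and so acts on $\cS$. We also write $\m$ for its maximal ideal.
\item If $\tau$ is regular and an irreducible smooth representation $\pi'$ of $\GL_n(K)$ contains $\sigma(\tau)$, then $\rec(\pi')|_{I_K}\cong\tau$ \cite[Proposition 2.4.1]{EGH}. A Weil--Deligne representation of regular type has zero monodromy, since monodromy commutes with inertia.
\end{enumerate}

\subsection{Ordinary automorphic forms and Galois representations}\label{ss:ordaut}

This section is needed only for Theorem B. Let $P=L_PN_P$ be a standard parabolic subgroup of $\GL_n$, with blocks of sizes $n_1,n_2,\dots$, and put $m_b=n_1+\dots+n_b$. Let $I_P\subset\GL_n(\cO_K)$ be the preimage of $N_P(k)$. For $m=m_b$, put $\varpi_m=\operatorname{diag}(\varpi1_m,1_{n-m})$ and $U_m=[I_P\varpi_mI_P]$.

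These operators commute with one another and with $L_P(k)$. They are compatible with replacing $P$ by a smaller parabolic subgroup. The \emph{$P$-ordinary part} of $\cS^{I_P}$ is the direct summand on which they are all invertible.

Let $\pi$ be as in G2, and let $J_P(\pi_\p)$ be the module of $N_P(K)$-coinvariants, twisted by the inverse of the modulus character of $P$. The $P$-ordinary part of $\pi_\p^{I_P}$ embeds $L_P(k)$-equivariantly in $J_P(\pi_\p)$, and $U_m$ corresponds to $\varpi_m$ \cite[\S4.1]{Cas}. The next lemma is well known.

\begin{lemma}\label{lem:Pord}
Let $\bigotimes_b\pi_b$ be an irreducible subquotient of $J_P(\pi_\p)$ whose central character takes unit values. Then $r_\pi|_{G_K}$ has an increasing filtration with graded pieces $r_b$ of dimension $n_b$, such that $r_b\otimes\epsilon^{m_{b-1}}$ has Hodge--Tate weights $0,\dots,n_b-1$ at every embedding and
\[
\WD(r_b\otimes\epsilon^{m_{b-1}})^{\mathrm{ss}}\cong\rec\big(\pi_b\otimes|\det|^{(1-n_b)/2}\big)^{\mathrm{ss}}.
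\]
If $P$ is the Borel subgroup, there is at most one such subquotient, counted with multiplicity.
\end{lemma}

\begin{proof}
By G2, $\WD(r_\pi|_{G_K})^{\mathrm{ss}}$ is the sum of the representations that the statement prescribes for the $r_b$. The hypothesis says that the determinant of Frobenius on the first $b$ summands has the same valuation as $q^{0+1+\dots+(m_b-1)}$. The Newton polygon lies on or above the Hodge polygon. So these summands carry the $m_b$ smallest slopes, and the two polygons meet at $m_b$.

For $m_b<n$ the Hodge polygon has a vertex at $m_b$, and hence so does the Newton polygon. The corresponding slope subspace of $D_{\mathrm{pst}}$ is stable under Frobenius, monodromy and descent data. By weak admissibility it has the $m_b$ smallest weights at every embedding, and is itself weakly admissible. This gives the filtration.

For the Borel subgroup, $\pi_\p$ is a subquotient of a principal series. The Jacquet module of that principal series has one constituent for each ordering of the $n$ characters. Only the ordering by strictly increasing slope can give unit values.
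\end{proof}

\section{Comparing weights}\label{sec:comparison}

\subsection{Set-up}

Let $\rhobar$ be $N$-generic. Let $(R,\m)$ be a complete local noetherian $\cO$-algebra with residue field $\F$, carrying a lift $\rho$ of $\rhobar$. Let $V$ be an $R[\GL_n(k)]$-module. For an $\cO[\GL_n(k)]$-module $X$, put $V(X)=(V\otimes_\cO X)^{\GL_n(k)}$. We make two assumptions.
\begin{enumerate}[label=A\arabic*]
\item $V$ is a filtered union of $R[\GL_n(k)]$-submodules that are finitely generated and projective over $\cO[\GL_n(k)]$, and $R$ acts semisimply on $V\otimes\Qpbar$.
\item For every regular type $\tau$, the representation $\rho$ has type $\tau$ at each eigencharacter of $R$ on $V(\sigma(\tau))\otimes\Qpbar$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Assume A1 and A2. The spaces $V(\sigma)[\m]$, for $\sigma$ an extremal weight of $\rhobar$, are isomorphic by maps that commute with every $R[\GL_n(k)]$-linear endomorphism of $V$. If one of them is nonzero, then $\sigma_w$ exists for every $w\in W^\cJ$.
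\end{theorem}

This implies Theorem A. Indeed, let $V$ be the module of invariants of $1+\varpi M_n(\cO_K)$ in $\cS$, and let $\rho=r^\vee|_{G_K}$. Then A1 follows from G1--G3. An eigencharacter on $V(\sigma(\tau))$ comes from a $\pi$ such that $\pi_\p^\vee$ contains $\sigma(\tau)$, so A2 follows from G2 and G4. Finally, $V(\sigma)[\m]=\Hom_{\GL_n(\cO_K)}(\sigma^\vee,\Pi)$, and $G^\p$ acts on $V$ by endomorphisms of the stated kind.

\subsection{Proof of the main result}

By A1 the functor $V(-)$ is exact. Call a Serre weight $\sigma$ \emph{modular} if $V(\sigma)\neq0$. Call a normalized $y$ \emph{modular} if $V(\sigma(\tau(y)))\neq0$.

For modular $y$, choose a stable $\cO$-lattice $\Lambda_y$ in $\sigma(\tau(y))$, and put $M_y=V(\Lambda_y)$. This module is $p$-torsion free, and $M_y/p=V(\Lambda_y/p)$. Let $R_y$ be the quotient of $R$ that acts faithfully on it. By A1 and A2, $R_y$ has type $\tau(y)$, so Proposition~\ref{prop:delta} applies to it.

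If $\sigma$ is deep and modular, then every $y(\sigma,w)$ is modular, by Proposition~\ref{prop:jantzen}(2) and exactness. Hence
\begin{equation}\label{eq:bound}
y(\sigma,w)_j(z)_I\leq c_{j,I}(z)\qquad\text{for all $w$, $j$, $I$ and $z\in\fA_j$.}
\end{equation}

Say that $w,w'\in W^\cJ$ are \emph{adjacent} if they differ at exactly one $j$, and there by right multiplication by a transposition $(m,m+1)$. In that case exactly one pair $(j,I)$ is initial for $w$ and not for $w'$, and exactly one pair $(j,I')$ is initial for $w'$ and not for $w$. We call a pair \emph{common} if it is initial for both. In particular $(j,I\cap I')$ and $(j,I\cup I')$ are common.

The first step is a weight elimination statement of the kind proved in \cite{LLHL,LLHLM}.

\begin{lemma}\label{lem:two}
Let $w$ and $w'$ be equal or adjacent. Let $y$ be modular and tight at all common pairs. Then every modular weight in $\JH(\tau(y))$ is $\sigma(y,w)$ or $\sigma(y,w')$.
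\end{lemma}

\begin{proof}
Let $\sigma$ be such a weight. Take $\gamma$, $g$ and $z_j$ from Lemma~\ref{lem:polytope}, and put $\zeta_j=g_j(z_j)$. The point $y_j(z_j)-\gamma_j$ lies in $\Conv(W\zeta_j)$. By (\ref{eq:bound}) and tightness, it maximizes the linear form $z\mapsto z_J$ on this polytope for every common pair $(j,J)$. So it lies on the segment joining $w_j\zeta_j$ and $w'_j\zeta_j$.

If this segment is not a point, exactly two coordinates vary along it, each between $\zeta_{j,m+1}$ and $\zeta_{j,m}$. These two numbers differ by less than $1$, because $g_j\fA_j$ is restricted. Modulo $\Z$, the coordinates of $y_j(z_j)-\gamma_j$ are a permutation of those of $\zeta_j$. The point is therefore an endpoint of the segment.

Each $z_j$ has trivial stabilizer in $\tW$, so $y=y(\sigma,w)$ or $y=y(\sigma,w')$.
\end{proof}

\begin{proposition}\label{prop:step}
Let $w$ and $w'$ be adjacent, with $(j,I)$ and $(j,I')$ as above. Let $y$ be modular and tight at all common pairs. Put $\delta=\delta_{j,I}$ and $\delta'=\delta_{j,I'}$ in $R_y$. Then
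\[
V(\sigma(y,w))\cong M_y/\delta'M_y,\qquad V(\sigma(y,w'))\cong M_y/\delta M_y.
\]
If $y$ is tight at neither $(j,I)$ nor $(j,I')$, then
\[
V(\sigma(y,w))[\m]\cong(M_y/p)[\m]\cong V(\sigma(y,w'))[\m].
\]
These isomorphisms commute with the $R[\GL_n(k)]$-linear endomorphisms of $V$.
\end{proposition}

\begin{proof}
Write $M=M_y$, $\sigma=\sigma(y,w)$ and $\sigma'=\sigma(y,w')$. By Proposition~\ref{prop:delta}(2) and (3), $\delta\delta'$ is $p$ times a unit. In particular $\delta$ and $\delta'$ are injective on $M$.

We claim that $\delta'$ kills $V(\sigma)$. We may assume that $\sigma$ is modular. Then $y'=y(\sigma,w')$ is modular, and $V(\sigma)$ is a subquotient of both $M_y/p$ and $M_{y'}/p$. So $R$ acts on it through a common quotient of $R_y/p$ and $R_{y'}/p$. Since $y=y(\sigma,w)$, (\ref{eq:max}) gives $y'_j(z)_{I'}>y_j(z)_{I'}$. The claim follows from Lemma~\ref{lem:vanish}. By symmetry, $\delta$ kills $V(\sigma')$.

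As $p$ is a uniformizer of $\cO$, each of $\sigma$ and $\sigma'$ occurs exactly once in a composition series of $\Lambda_y/p$. By Lemma~\ref{lem:two}, the functor $V(-)$ kills all the other factors. After possibly exchanging $w$ and $w'$, we obtain a submodule $pM\subset M'\subset M$ with
\[
M/M'\cong V(\sigma),\qquad M'/pM\cong V(\sigma').
\]
The claim gives $\delta'M\subset M'$ and $\delta M'\subset pM=\delta\delta'M$. Cancelling $\delta$, we get $M'=\delta'M$. Hence
\[
V(\sigma)\cong M/\delta'M,\qquad V(\sigma')\cong\delta'M/\delta\delta'M\cong M/\delta M.
\]

Multiplication by $\delta$ identifies $M/\delta'M$ with $(M/p)[\delta']$. Likewise, multiplication by $\delta'$ identifies $M/\delta M$ with $(M/p)[\delta]$. If $y$ is tight at neither pair, then $\delta$ and $\delta'$ lie in the maximal ideal, by Proposition~\ref{prop:delta}(2). Both submodules then have $\m$-torsion equal to $(M/p)[\m]$.

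All these isomorphisms were built from the functor $V(-)$ and multiplication by elements of $R$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If all the spaces vanish there is nothing to prove. Suppose that $V(\sigma_w)[\m]\neq0$. Any two elements of $W^\cJ$ are joined by a chain of adjacent ones. So it suffices to show, for $w'$ adjacent to $w$, that $\sigma_{w'}$ exists and that $V(\sigma_{w'})[\m]\cong V(\sigma_w)[\m]$. Throughout, isomorphisms are required to commute with the endomorphisms of $V$.

Consider the deep weights $\sigma$ such that
\begin{itemize}
\item $V(\sigma)[\m]\cong V(\sigma_w)[\m]$, and
\item $y(\sigma,w)$ is tight at all common pairs.
\end{itemize}
They are modular, and they form a finite set containing $\sigma_w$. Choose $\sigma$ in this set with $y(\sigma,w')_j(\bar x_j)_{I'}$ as large as possible, and put $y=y(\sigma,w')$. Then $y$ is modular, and it is tight at all common pairs by (\ref{eq:max}). It is not tight at $(j,I)$, because (\ref{eq:max}) and (\ref{eq:bound}) give
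\[
y_j(z)_I<y(\sigma,w)_j(z)_I\leq c_{j,I}(z).
\]

Suppose that $y$ is not tight at $(j,I')$ either. We have $\sigma=\sigma(y,w')$, so Proposition~\ref{prop:step} shows that $\sigma^+=\sigma(y,w)$ also belongs to our set. But (\ref{eq:max}) gives
\[
y(\sigma^+,w')_j(\bar x_j)_{I'}>y(\sigma^+,w)_j(\bar x_j)_{I'}=y_j(\bar x_j)_{I'},
\]
contrary to the choice of $\sigma$. So $y$ is tight at every pair initial for $w'$. As $y$ is modular, $\rhobar$ has a Breuil--Kisin module of type $\tau(y)$. Thus $\sigma=\sigma_{w'}$.
\end{proof}

\begin{remark}
Take $n=2$, $K=\Qp$ and $\rhobar=\omega^{a+1}\oplus1$, with $2\leq a\leq p-5$. The extremal weights are $F(a,0)$ and $F(p-2,a+1)$. Here $c_{\{1\}}(z)=a+1+z_1$ and $c_{\{2\}}(z)=z_2$ on the alcove $0<z_1-z_2<1$. The proof applies Proposition~\ref{prop:step} once, to $y(z)=(a+1+z_2,\,z_1-1)$. This is the cuspidal type whose reduction consists of the two weights.
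\end{remark}

\subsection{Application to ordinary weights}\label{ss:appl}

We return to the global setting. Assume now only that $\rbar|_{G_K}$ is upper triangular and $(2e+1)$-generic. Let $B$ be the upper triangular Borel subgroup, $B^-$ its opposite, and $T$ the diagonal torus.

Let $\cF$ be a $G_K$-stable full flag of $\rbar$, with graded characters $\bar\chi_1,\dots,\bar\chi_n$, starting from the subobject. Define a character $\theta_\cF=\theta_1\otimes\dots\otimes\theta_n$ of $T(K)$ by
\[
\theta_i=(\bar\chi_i\,\omega^{i-1})\circ\Art_K.
\]
By genericity, $\theta_i\neq\theta_{i+1}$ on $k^\times$. So there is a unique Serre weight $\sigma_\cF$ such that $T(k)$ acts by $\theta_\cF$ on the highest weight line of $\sigma_\cF^\vee$, and this weight is regular in the sense of \cite{He11}. As in \cite{BH,En}, a superscript $\ord$ denotes the largest subspace on which the $n$ standard generators of the spherical Hecke algebra of the weight act invertibly. The following is the precise form of Theorem B.

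\begin{theorem}\label{thm:ordinary}
The spherical Hecke algebra of $\sigma_\cF^\vee$ acts by scalars on
\[
\Pi_\cF:=\Hom_{\GL_n(\cO_K)}(\sigma_\cF^\vee,\Pi)^{\ord},
\]
and $\Pi_\cF\cong\Hom_{\GL_n(K)}\big(\Ind_{B^-(K)}^{\GL_n(K)}\theta_\cF,\Pi\big)$. Up to isomorphism, the representation $\Pi_\cF$ of $G^\p$ does not depend on $\cF$.
\end{theorem}

\begin{proof}
We first note how flags lift. Since $\rbar|_{G_K}$ is multiplicity free, a stable partial flag in it is determined by the constituents of its terms, and it has no nontrivial stable deformation inside $\rbar\otimes\F[t]/t^2$. So the connected component through it of the projective $R$-scheme of $G_K$-stable flags of $r$ is a closed subscheme of $\operatorname{Spec}R$. Consequently the flag lifts over a quotient of $R$ as soon as it lifts at a jointly injective family of points of that quotient.

\emph{Step 1: the Borel subgroup.} Let $\tilde\theta$ be the Teichm\"uller lift of $\theta_\cF|_{T(k)}$. Let $\cS_\cF$ be the $\tilde\theta$-eigenspace in the $B$-ordinary part of $\cS^{I_B}$. If $\pi$ contributes to $\cS_\cF$, then Lemma~\ref{lem:Pord} gives a flag in $r_\pi|_{G_K}$. It reduces to $\cF$, since the $\bar\chi_i$ are distinct on inertia. So $\cF$ lifts over the quotient of $R$ that acts faithfully on $\cS_\cF$. Let $\chi_i$ be the graded characters of the lift.

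By the same lemma, $U_m$ acts on $\cS_\cF$ as $\prod_{i\leq m}(\chi_i\epsilon^{i-1})(\Art_K\varpi)$. Hence $T(K)$ acts by $\theta_\cF$ on
\[
(\cS_\cF/p)[\m]=\big(\Pi^{I_B,\ T(k)=\theta_\cF}\big)^{\ord},
\]
where $\ord$ refers here to the operators $U_m$.

As $\sigma_\cF^\vee$ is regular, evaluation at a highest weight vector matches the generators of its spherical Hecke algebra with the $U_m$, up to the invertible central operator \cite[Lemma 2.14]{He11}. So $\Pi_\cF$ embeds in the displayed space, and the Hecke algebra acts on it by a character. The quotient of the compact induction of $\sigma_\cF^\vee$ by this character is $\Ind_{B^-}^{\GL_n}\theta_\cF$ \cite[Theorem 3.1]{He11}. The adjunction between parabolic induction and ordinary parts \cite[Theorem 4.4.6]{Em} now gives
\begin{equation}\label{eq:PiF}
\Pi_\cF\cong\Hom_{\GL_n(K)}\big(\Ind_{B^-(K)}^{\GL_n(K)}\theta_\cF,\Pi\big)\cong(\cS_\cF/p)[\m].
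\end{equation}

\emph{Step 2: reduction to $\GL_2$.} The stable full flags of a multiplicity free representation correspond to the linear extensions of a partial order on its constituents. Any two linear extensions are joined by exchanges of consecutive elements. So it suffices to compare two flags $\cF$ and $\cF'$ that differ only in their term of dimension $i$. Their common two-dimensional graded piece is $\bar\chi_i\oplus\bar\chi_{i+1}$.

Let $P$ have one block $\GL_2$, in positions $i$ and $i+1$, and all other blocks of size one. Inside the $P$-ordinary part of $\cS^{I_P}$, let $V$ be the summand on which the blocks of size one act by the $\tilde\theta_b$, for $b\neq i,i+1$. It is the same for $\cF$ and $\cF'$. It contains $\cS_\cF$ and $\cS_{\cF'}$, so we may assume that $V\neq0$. Let $R_P$ be the quotient of $R$ that acts faithfully on it.

By G1--G3, $V$ satisfies A1 for $\GL_2(k)$. By Lemma~\ref{lem:Pord}, the common partial flag of $\cF$ and $\cF'$ lifts over $R_P$. Let $r_2$ be the graded piece of rank two, and put $\rho_2=(r_2\otimes\epsilon^{i-1})^\vee$. Lemma~\ref{lem:Pord} and G4 show that A2 holds for $\rho_2$. The reduction
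\[
\rhobar_2=\theta_i^{-1}\oplus\theta_{i+1}^{-1}\omega
\]
is $(2e+1)$-generic, and $N=2e+1$ when $n=2$. So Theorem~\ref{thm:main} applies to $(R_P,\rho_2,V)$. It remains to show that $\cS_\cF/p\cong V(\sigma)$ for an extremal weight $\sigma$ of $\rhobar_2$. The same will then hold for $\cF'$ by symmetry, and (\ref{eq:PiF}) finishes the proof.

\emph{Step 3: identification with an extremal weight.} Present $\rhobar_2|_{I_K}$ by a tuple $\bar y$ of translations, with the characters in the order displayed. Let $y$ be given by (\ref{eq:tamey}) with $w=1$. Then $\tau(y)=\tilde\theta_i^{-1}\oplus\tilde\theta_{i+1}^{-1}$, and $\sigma=\sigma(y,1)$ is extremal.

Take for $\Lambda_y$ the lattice induced from the character $\tilde\theta_i^{-1}\otimes\tilde\theta_{i+1}^{-1}$ of the Borel subgroup of $\GL_2(k)$. By Frobenius reciprocity, $V(\Lambda_y)$ is the part of the $\tilde\theta$-eigenspace of $\cS^{I_B}$ on which the $U_m$ with $m\neq i$ are invertible. If it vanishes, then so do $\cS_\cF$ and $V(\sigma)$. Otherwise $y$ is modular, and Lemma~\ref{lem:two} with $w=w'=1$ gives $V(\Lambda_y)/p\cong V(\sigma)$.

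Since $y$ is tight at every $(j,\{1\})$, all the $\delta_{j,\{1\}}$ are units. As $y$ consists of translations, $\delta_{j,\{1\}}$ is the constant term of $A_{j,11}$. By K1, at each eigencharacter on $V(\Lambda_y)$, Frobenius therefore acts by a unit on the $\tilde\theta_i$-line of $\WD(\rho_2^\vee)$. By Lemma~\ref{lem:Pord}, and because $\tilde\theta_i\neq\tilde\theta_{i+1}$, this unit is the eigenvalue of $U_iU_{i-1}^{-1}$, where $U_0=1$. So $U_i$ is invertible on $V(\Lambda_y)$, and $V(\Lambda_y)=\cS_\cF$.
\end{proof}

\begin{corollary}\label{cor:BH}
Let $\rbar$ be absolutely irreducible. Suppose that at each place $\p\mid p$ of $F^+$, with ramification index $e_\p$, it is upper triangular and $(2e_\p+1)$-generic. Let $U^p$ be any tame level. Then the dimension of
\[
\Hom_{G(\cO_{F^+,p})}\Big(\bigotimes_{\p\mid p}\sigma_{\cF_\p}^\vee,\ S(U^p,\F)[\m]\Big)^{\ord}
\]
does not depend on the stable flags $\cF_\p$. In particular, when $p$ splits completely, the multiplicities $d_\sigma$ of \cite[Theorem 4.4.7]{BH} are all equal under this genericity hypothesis.
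\end{corollary}

\begin{proof}
Here $S(U^p,\F)$ is the space of mod $p$ forms of tame level $U^p$ and infinite level at $p$. Choose $\Sigma$ large enough that $U^p$ is hyperspecial outside it, and change one flag $\cF_\p$ at a time. The isomorphism of Theorem~\ref{thm:ordinary} is $G^\p$-equivariant. It therefore respects the passage to $U^p$-invariants, and to ordinary weight spaces at the other places above $p$. This proves the first assertion.

In the setting of \cite{BH}, the ordinary Serre weights come from stable flags \cite[Proposition 4.4.4]{BH}. The number $d_\sigma$ is the dimension of the eigenspace for an ordinary character of the spherical Hecke algebra; see the proof of \cite[Theorem 3.3.3]{En}. By Theorem~\ref{thm:ordinary}, this eigenspace is the whole ordinary subspace.
\end{proof}

\end{document}
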